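\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,url}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\G}{{\Gamma}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proofend}{$\Box$\bigskip}
\def\proof{\paragraph{Proof.}}

\begin{document}

\title{On Salkowski's characterization of the circle:\\ a counterexample, and rigidity for almost all $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Floating bodies, perimetral density, and Salkowski's problem} \label{intro}

Let $\G$ be a closed convex plane curve, and let $0<\sigma\le 1/2$. We call $\G$ a {\it Zindler curve of perimetral density} $\sigma$ if all the arcs whose length is $\sigma$ times the perimeter subtend chords of the same length. A circle has this property for every $\sigma$.

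These chords also cut off equal areas. By the work of Auerbach \cite{Au}, Zindler curves are the boundaries of the plane bodies that float in equilibrium in every position, and the chords are the water lines. Thus we are dealing with the plane case of Ulam's Problem 19 in the Scottish Book (see \cite{Ry} for higher dimensions).

For $\sigma=1/2$, Zindler curves depend on an arbitrary function. For $\sigma=1/n$ with $n\ge3$, consecutive chords close up to an equilateral $n$-gon that travels around the curve, a {\it carousel} in the terminology of \cite{BMO1,BMO2}. In 1934, Salkowski \cite{Sa} asserted the following for every $n\ge3$.

\medskip
\noindent $(S_n)$\quad {\it Every convex Zindler curve of perimetral density $1/n$ is a circle.}
\medskip

Auerbach wrote that he could not understand the proof, and it is now regarded as deficient; we follow the account of this history in \cite{Gu}. Since then the statement has been treated one case at a time. For $n=3,4$, see \cite{BMO2,Ta1}, and for $n=5$, see \cite{BMO1,BMO2,AK}. The case $n=6$ was settled in 2026 by Asipchuk, Kosmakov, and Zatitskii \cite{AKZ1}, who also treated centrally symmetric curves with $n=8$ \cite{AKZ2}.

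In the opposite direction, Wegner \cite{We1,We2} found non-circular Zindler curves with $\sigma\neq 1/2$; see also \cite{Va,BLPT}. His curves with $N$-fold symmetry branch off the circle at the roots of
\begin{equation} \label{gutkin}
\tan (N\pi\sigma)=N\tan(\pi\sigma).
\end{equation}
This does not decide $(S_n)$, because $\sigma$ varies very little along a branch before the curve ceases to be convex. As far as we know, $(S_n)$ has not been disproved for any $n\ge3$, nor proved for any $n\ge7$.

We show that Salkowski's assertion is false.

\begin{theorem} \label{counter}
Let $n$ be the $50$-digit number
$$
n=3155866462\ 7678479963\ 6890937107\ 6447781370\ 1358984464 .
$$
There is a real analytic closed convex curve, of positive and non-constant curvature, which is a Zindler curve of perimetral density $1/n$.
\end{theorem}

On the other hand, such numbers are rare.

\begin{theorem} \label{almost}
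The statement $(S_n)$ holds for all $n$ outside a set of natural density zero. No smoothness or symmetry of the curve is assumed.
\end{theorem}

The idea behind Theorem \ref{counter} comes from Tabachnikov's paper \cite{Ta2}. A Zindler curve is in the bicycle correspondence with itself. It is shown there that this correspondence commutes with the planar filament flow and preserves its integrals, as well as the area. One therefore expects it to act on the simplest solitons of the flow by a shift of the parameter. This replaces a functional equation with small denominators by three equations in three unknowns.

The curves so obtained are of Wegner's type. That Wegner's curves are solitons was suggested in \cite{Ta2}, following Perline, and proved in \cite{BLPT}. Our contribution is an explicit criterion for a convex curve of this type to have perimetral density $1/n$ (Section \ref{crit}), and a solution of the resulting Diophantine problem (Section \ref{number}). The latter involves one high-precision numerical inequality, for which we give all the data. Theorem \ref{almost} is proved in Section \ref{rigid}, independently of the rest.

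\section{The bicycle correspondence on solitons} \label{sol}

Identify the plane with ${\mathbb C}$, and let the bicycle have unit length. Given a smooth function $\alpha(x)$, the steering angle, set
$$
\kappa_\pm=\sin\alpha\pm\alpha'.
$$
Let $\G$ be a unit speed curve with curvature $\kappa_-$, so that $\G'=e^{i\varphi}$ and $\varphi'=\kappa_-$. The curve
$$
\widetilde\G=\G+2e^{i(\varphi+\alpha)}
$$
is in the bicycle correspondence with $\G$. Indeed, $(\varphi+\alpha)'=\sin\alpha$, and therefore
\begin{equation} \label{tangent}
\widetilde\G'=e^{i\varphi}(1+2i e^{i\alpha}\sin\alpha)=e^{i(\varphi+2\alpha)}.
\end{equation}
Thus $\widetilde\G$ has unit speed and curvature $\kappa_+$.

We write $\av{f}$ for the mean value of a periodic function $f$. The first lemma tells when $\widetilde\G$ is the curve $\G$ itself.

\begin{lemma} \label{closing}
Let $\alpha$ be $T$-periodic, let $h>0$, and let $N\ge2$ be an integer. Suppose that
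\begin{equation} \label{three}
\kappa_+(x)=\kappa_-(x+2h),\qquad \av{\alpha}=h\av{\sin\alpha},\qquad T\av{\sin\alpha}=\frac{2\pi}{N}.
\end{equation}
Then $\G$ is a closed curve of length $NT$ and total curvature $2\pi$, and
$$
|\G(x+2h)-\G(x)|=2\ \ \text{for all } x,\qquad \frac{2h}{NT}=\frac{\av\alpha}{\pi}.
$$
\end{lemma}

\proof Put $\zeta=e^{2\pi i/N}$. The third condition gives $\varphi(x+T)=\varphi(x)+2\pi/N$, so $\G'(x+T)=\zeta\G'(x)$. Since $1+\zeta+\dots+\zeta^{N-1}=0$, the curve closes up after $N$ periods.

By the first condition, $\varphi(x)+2\alpha(x)-\varphi(x+2h)$ is constant. Its mean value is $2\av\alpha-2h\av{\sin\alpha}=0$. Hence, by (\ref{tangent}), the vector $\widetilde\G(x)-\G(x+2h)$ is constant. It is the difference of the vectors $2e^{i(\varphi+\alpha)}$ and $\G(x+2h)-\G(x)$, and both are multiplied by $\zeta\ne1$ when $x$ increases by $T$. Therefore it is zero. The last formula follows from the second and third conditions.
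\proofend

The first condition in (\ref{three}) is a functional equation. For solitons it reduces to a condition at a single point.

\begin{lemma} \label{soliton}
Let $b,g$ be constants, and let $\alpha$ be an even solution of
\begin{equation} \label{ode}
\alpha''=\sin\alpha\cos\alpha+b\cos\alpha-g\sin\alpha .
\end{equation}
If $\kappa_-'(h)=0$, then $\kappa_+(x)=\kappa_-(x+2h)$ for all $x$.
\end{lemma}

\proof Write $\kappa=\kappa_+$ and $P=(\kappa+b)\sin\alpha+g\cos\alpha$. Equation (\ref{ode}) has the energy integral
$$
H=(\alpha')^2-\sin^2\alpha-2b\sin\alpha-2g\cos\alpha=\kappa^2-2P.
$$
It also gives $\kappa'=(\kappa+b)\cos\alpha-g\sin\alpha$. Differentiating again and using $\alpha'=\kappa-\sin\alpha$, we find
$$
\kappa''=\kappa'\cos\alpha-(\kappa-\sin\alpha)P=\kappa+b-\kappa P.
$$
Therefore
\begin{equation} \label{ring}
\kappa''+\frac{\kappa^3}{2}=\left(1+\frac H2\right)\kappa+b .
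\end{equation}
Since $\alpha$ is even, $\kappa_-(x)=\kappa_+(-x)$, so $\kappa_-$ satisfies (\ref{ring}) too. By uniqueness, a solution of (\ref{ring}) is symmetric about each of its critical points. Thus $\kappa_-(x+2h)=\kappa_-(-x)=\kappa_+(x)$.
\proofend

Equation (\ref{ring}) describes the critical curves of a linear combination of the length, the area, and $\int\kappa^2dx$, which are three of the integrals in \cite{Ta2}. The shift $2h$ can be read off from the first Fourier coefficients.

\begin{lemma} \label{harm}
Let $\alpha$ be even and $T$-periodic, with $\kappa_+(x)=\kappa_-(x+2h)$. Put $\Omega=2\pi/T$, $a_1=\av{\alpha\cos\Omega x}$, and $s_1=\av{\sin\alpha\cos\Omega x}$. Then
$$
\Omega a_1\cos(\Omega h)=s_1\sin(\Omega h).
$$
\end{lemma}

\proof The coefficient of $e^{i\Omega x}$ in $\kappa_\pm$ is $s_1\pm i\Omega a_1$. Hence
$$
s_1+i\Omega a_1=e^{2i\Omega h}(s_1-i\Omega a_1),
$$
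which says that $e^{-i\Omega h}(s_1+i\Omega a_1)$ is real.
\proofend

\section{Convex solitons of a given perimetral density} \label{crit}

Let $\xi_1=4.4934\ldots$ be the least positive root of $\tan\xi=\xi$. For integers $n<N<2n$, set
$$
\theta=\frac{\pi}{n},\qquad E(n,N)=\frac{1-N\theta\cot (N\theta)}{\theta^2}.
$$
For $\sigma=1/n$, equation (\ref{gutkin}) would give $E=1/3+O(\theta^2)$. We show that convex solitons exist when $E$ is slightly less than $1/3$.

\begin{proposition} \label{window}
Let $n\ge10^{21}$ and $n<N<2n$, and suppose that
$$
0.3275\le E(n,N)\le 0.333.
$$
Then there is a real analytic convex Zindler curve of perimetral density $1/n$ whose curvature is positive and not constant.
\end{proposition}

\proof We write $O^*(\varepsilon)$ for a quantity of absolute value at most $\varepsilon$. Note that $\theta<10^{-20}$. Let $(m,k,a)$ range over the box
$$
|m-1|\le10^{-10},\qquad |k-\xi_1|\le10^{-10},\qquad 0.05\le a\le0.217 .
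$$
Take $b=\theta k^2m$ and $g=1+k^2$ in (\ref{ode}), and let $\alpha=\theta\beta$ be the solution with $\beta(0)=m+a$, $\beta'(0)=0$. It is even, real analytic, and defined on all of $\R$.

\smallskip
{\it The shape of $\beta$.} One has $\beta''=-k^2(\beta-m)+r(\beta)$, where
$$
r(\beta)=\left(\frac{\sin2\theta\beta}{2\theta}-\beta\right)+k^2m(\cos\theta\beta-1)-(1+k^2)\left(\frac{\sin\theta\beta}{\theta}-\beta\right).
$$
For $|\beta|\le2$, Taylor's formula gives $|r|\le100\,\theta^2$. With $\beta_0=m+a\cos kx$,
$$
\beta(x)=\beta_0(x)+\frac1k\int_0^x\sin k(x-y)\ r(\beta(y))\,dy .
$$
It follows that $|\beta|$ stays below $2$ on $[0,2]$, and that
\begin{equation} \label{close}
|\beta-\beta_0|,\ |\beta'-\beta_0'|,\ |\beta''-\beta_0''|\ \le\ 10^3\theta^2\quad\text{on }[0,2].
\end{equation}

By (\ref{close}), $\beta'$ has opposite signs at the points $\pi/k\pm10^4\theta^2$, and $\beta''>0$ between them. Let $T/2$ be the unique zero of $\beta'$ in this interval; it depends continuously on $(m,k,a)$. The function $\beta$ is symmetric about both $0$ and $T/2$, so it is $T$-periodic.

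Put $\Omega=2\pi/T$. Then $T<2$, and $|\Omega x-kx|\le10^5\theta^2$ on $[0,T]$. Hence, on the whole line,
\begin{equation} \label{shape}
\beta=m+a\cos\Omega x+O^*(\theta),\qquad \beta'=-ak\sin\Omega x+O^*(\theta).
\end{equation}
Define $h=\av\alpha/\av{\sin\alpha}$, so that the second condition in (\ref{three}) holds. Since $0<\beta<2$, one has $1\le h\le1+\theta^2$.

\smallskip
{\it Three equations.} With $a_1$ and $s_1$ defined as in Lemma \ref{harm}, consider the following continuous functions on the box:
$$
F_1=\av\beta-1,\qquad F_2=\frac{\kappa_-'(h)}{\theta},\qquad F_3=\frac1{\theta^2}\left(1-\frac{hs_1}{a_1}\right)-E(n,N).
$$
By (\ref{shape}), $F_1=m-1+O^*(\theta)$. So $F_1$ has opposite signs on the two $m$-faces.

By (\ref{close}),
$$
F_2=\beta'(h)\cos(\theta\beta(h))-\beta''(h)=ak\,(k\cos k-\sin k)+O^*(\theta).
$$
The function $k\cos k-\sin k$ vanishes at $\xi_1$, and its derivative $-k\sin k$ exceeds $4$ on the box. So $F_2$ has opposite signs on the two $k$-faces.

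For $F_3$, use $\theta^{-1}\sin\theta\beta=\beta-\theta^2\beta^3/6+O^*(\theta^4/3)$. Since $\av{\beta\cos\Omega x}>0.024$, we obtain
$$
\frac1h=1-\frac{\theta^2u_0}{6}+O^*(\theta^4),\qquad \frac{s_1}{a_1}=1-\frac{\theta^2u_1}{6}+O^*(20\,\theta^4),
$$
where $u_0=\av{\beta^3}/\av{\beta}$ and $u_1=\av{\beta^3\cos\Omega x}/\av{\beta\cos\Omega x}$. By (\ref{shape}), $\beta=1+a\cos\Omega x+O^*(2\cdot10^{-10})$, and therefore
$$
u_0=1+\frac{3a^2}{2}+O^*(10^{-6}),\qquad u_1=3+\frac{3a^2}{4}+O^*(10^{-6}).
$$
Consequently
\begin{equation} \label{F3}
F_3=\frac13-\frac{a^2}{8}-E(n,N)+O^*(10^{-6}).
\end{equation}
The number $1/3-a^2/8$ equals $0.33302\ldots$ for $a=0.05$ and $0.32744\ldots$ for $a=0.217$. So $F_3$ has opposite signs on the two $a$-faces.

The Poincar\'e--Miranda theorem \cite{Ku} states that a continuous map from a box to $\R^3$ has a zero if, for each $i$, its $i$th component has opposite signs on the $i$th pair of opposite faces. Fix a point at which $F_1=F_2=F_3=0$.

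\smallskip
{\it The curve.} The equation $F_1=0$ says that $\av\alpha=\theta$. The equation $F_2=0$ and Lemma \ref{soliton} give the first condition in (\ref{three}). Then Lemma \ref{harm} and $F_3=0$ give
$$
\Omega h\cot(\Omega h)=\frac{hs_1}{a_1}=N\theta\cot(N\theta).
$$
Both $\Omega h$ and $N\theta$ lie in $(\pi,2\pi)$, where $\xi\cot\xi$ is strictly decreasing. Hence $\Omega h=N\theta=Nh\av{\sin\alpha}$, which is the third condition in (\ref{three}).

By Lemma \ref{closing}, $\G$ is closed, its total curvature is $2\pi$, and all the arcs that make up the fraction $\theta/\pi=1/n$ of its length subtend chords of length $2$. By (\ref{shape}), its curvature is
\begin{equation} \label{curv}
\kappa_-=\theta\left(1+a\cos\Omega x+ak\sin\Omega x+O^*(10^{-9})\right).
\end{equation}
Since $0.2<a\sqrt{1+k^2}<0.999$, the curvature is positive and not constant. Finally, a closed curve with positive curvature and total curvature $2\pi$ is convex.
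\proofend

\section{An exceptional number} \label{number}

Let $n$ be the number in Theorem \ref{counter}, and let
$$
N=4513825239\ 4037694230\ 5576697544\ 1022839624\ 1873147242 .
$$

\begin{lemma} \label{numer}
One has $0.330<E(n,N)<0.332$.
\end{lemma}

\proof With errors less than $10^{-103}$,
\begin{align*}
\pi\approx 3.&1415926535\ 8979323846\ 2643383279\ 5028841971\\
&6939937510\ 5820974944\ 5923078164\ 0628620899\\
&8628034825\ 3421170679\ 8214,\\[3pt]
\xi_1\approx 4.&4934094579\ 0906417530\ 7880927280\ 3220822155\\
&8387229004\ 0802895823\ 9619269503\ 1459710409\\
&8729057809\ 4558796915\ 2176.
\end{align*}
The constant $\xi_1$ is tabulated in \cite{OEIS}. It is the positive zero of the increasing function $x+\arctan(1/x)-3\pi/2$, so its digits can be certified with the alternating series for the arctangent.

Multiplying these two decimals by $N$ and $n$, respectively, and subtracting, one gets $2.3050\ldots\cdot10^{-50}$. The error is less than $(N+n)10^{-103}<10^{-53}$. Thus
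\begin{equation} \label{key}
2.30\cdot10^{-50}<N\pi-n\xi_1<2.31\cdot10^{-50}.
\end{equation}

Write $N\theta=\xi_1+\eta$, so that $0<\eta=(N\pi-n\xi_1)/n<10^{-99}$. The function $1-\xi\cot\xi$ vanishes at $\xi_1$ and has derivative $\xi_1$ there. Its second derivative is less than $10$ in absolute value on $[\xi_1,\xi_1+\eta]$. Hence
\begin{equation} \label{Eform}
E(n,N)=\frac{\xi_1}{\pi^2}\ n\,(N\pi-n\xi_1)\left(1+O^*(10^{-98})\right).
\end{equation}
Since $\xi_1/\pi^2=0.45527\ldots$ and $n=3.15586\ldots\cdot10^{49}$, the claim follows from (\ref{key}).
\proofend

Lemma \ref{numer} and Proposition \ref{window} prove Theorem \ref{counter}. The lemma can also be checked directly, by evaluating the definition of $E(n,N)$ with $120$ significant digits. The value is $0.33119\ldots$

\begin{remark}
{\rm The pair $(n,N)$ comes from the continued fraction
\begin{align*}
\xi_1/\pi=[1;\,&2,3,11,1,1,5,4,5,4,1,19,5,1,1,1,2,2,1,8,3,\\
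&1,1,1,1,15,7,1,7,7,3,2,3,5,1,1,1,2,4,10610,91,\\
&1,11,1,1,1,6,1,4,1,1,6,1,6,4,7,2,2,1,5,15,\\
&1,2,1,3,4,1,2,23,116,40,2,1,1,3,1,5,1,12,2,6,\\
&1,1,1,1,3,1,9,1,14,17,\ldots].
\end{align*}
The numbers $N$ and $n$ are twice the numerator and twice the denominator of the convergent that ends with the entry $14$.

By (\ref{F3}), our curve has $a\approx0.131$. By (\ref{curv}), its greatest curvature is about four times its least curvature. We do not claim that $n$ is the smallest counterexample.
}
\end{remark}

\section{Rigidity. Almost all $n$} \label{rigid}

In this section, $\G$ is an arbitrary convex Zindler curve of perimetral density $1/n$. We scale it to have length $2\pi$, put $\theta=\pi/n$, and denote the length of the chords by $2\ell$. One has $\G'=e^{i\varphi}$ almost everywhere, where $\varphi$ is non-decreasing and $\varphi(x+2\pi)=\varphi(x)+2\pi$. Write
$$
\G(x+\theta)-\G(x-\theta)=2\ell e^{i\psi(x)} .
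$$
The function $\psi$ is Lipschitz. By convexity, we may choose it so that the angles $\alpha_\pm=\pm(\varphi(x\pm\theta)-\psi(x))$ lie in $[0,\pi]$.

The first part of the next lemma is classical, see \cite{Au,Ta1}.

\begin{lemma} \label{apriori}
The function $\varphi$ is Lipschitz, the angles $\alpha_\pm$ have a common value $\alpha$, one has $\ell\psi'=\sin\alpha$, and all the chords cut off the same area. Moreover,
$$
\theta\cos\theta\le\ell\le\theta,\qquad 0\le\alpha\le2\pi\theta .
$$
\end{lemma}

\proof Differentiating the chord gives $e^{i\alpha_+}-e^{-i\alpha_-}=2i\ell\psi'$. Hence $\alpha_+=\alpha_-$ and $\ell\psi'=\sin\alpha$ almost everywhere. The two non-decreasing functions $\varphi(x\pm\theta)$ have the Lipschitz sum $2\psi$, so both are Lipschitz. The area cut off by the chord is
\begin{equation} \label{area}
A(x)=\frac12\iint_{-\theta<s<t<\theta}\sin\big(\varphi(x+t)-\varphi(x+s)\big)\,ds\,dt,
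\end{equation}
and $A'=\ell(\sin\alpha_+-\sin\alpha_-)=0$.

For fixed $x$, the function $y(t)=\varphi(x+t)-\psi(x)$ increases from $-\alpha(x)$ to $\alpha(x)$ on $[-\theta,\theta]$, and $\int_{-\theta}^{\theta}\cos y\,dt=2\ell$. The mean value of $\alpha$ is $\theta$, so $\alpha(x)=\theta$ for some $x$. This gives $\theta\cos\theta\le\ell\le\theta$. Then, for every $x$,
$$
\frac{2}{\pi^2}\int_{-\theta}^\theta y^2\,dt\le\int_{-\theta}^\theta(1-\cos y)\,dt=2\theta-2\ell\le\theta^3 .
$$
As $y$ is monotone, it follows that $y(\theta/2)\le\pi\theta$ and $y(-\theta/2)\ge-\pi\theta$. So $\varphi$ increases by at most $2\pi\theta$ on every interval of length $\theta$, and $2\alpha\le4\pi\theta$.
\proofend

Set $f(\xi)=\sin\xi-\xi\cos\xi$. The following is a partial converse to Proposition \ref{window}.

\begin{proposition} \label{necess}
If $n\ge50$ and $\G$ is not a circle, then $|f(N\theta)|\le24\,\theta^2$ for some integer $N>n/2$.
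\end{proposition}

\proof The function $v=\varphi'-1$ is bounded, has zero mean, and is not identically zero. Let $v_j$ be its Fourier coefficients, and let $\|\cdot\|$ be the $L^2$ norm, normalized so that $\|v\|^2=\sum|v_j|^2$.

We start with the low harmonics. The argument of the sine in (\ref{area}) equals $t-s+\int_s^tv(x+y)\,dy$ and lies in $[0,4\pi\theta]$. On this interval the cosine differs from $1$ by at most $8\pi^2\theta^2$. Subtract $\sin(t-s)$ from the integrand, apply the mean value theorem, and integrate over $s$ and $t$. Since $A$ is constant, we obtain
$$
K*v={\rm const}+R,\qquad |R|\le8\pi^2\theta^2\,K*|v|,
$$
where $K(y)=3(\theta^2-y^2)/(4\theta^3)$ on $[-\theta,\theta]$, and $K=0$ elsewhere. The kernel $K$ has integral $1$, and for $|j|\le n/2$,
$$
\int K(y)\cos jy\ dy\ge1-\frac{j^2\theta^2}{10}\ge\frac34 .
$$
Hence the part of $v$ with $|j|\le n/2$ has norm at most $\frac{32}{3}\pi^2\theta^2\|v\|\le\frac12\|v\|$. Equivalently,
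\begin{equation} \label{high}
\sum_{|j|>n/2}|v_j|^2\ge\frac34\|v\|^2 .
\end{equation}

Next, differentiate the equation $\ell\psi'=\sin\alpha$:
$$
\theta\psi''-\alpha'=\left(\frac{\theta\cos\alpha}{\ell}-1\right)\alpha'.
$$
By Lemma \ref{apriori}, the factor in parentheses is at most $20\,\theta^2$ in absolute value. The functions $\psi$ and $\alpha$ are the half-sum and the half-difference of $\varphi(x\pm\theta)$. So $\|\alpha'\|\le\|v\|$, and the $j$th Fourier coefficient of the left hand side is $-if(j\theta)v_j$. Thus
$$
\sum_j f(j\theta)^2|v_j|^2\le400\,\theta^4\|v\|^2 .
$$
Since $f$ is odd and $\frac34\cdot24^2>400$, the claim follows from (\ref{high}).
\proofend

To count the exceptional $n$, we use the theorem of Rhin and Viola \cite{RV} that the irrationality exponent of $\pi^2$ is less than $6$. It implies that
\begin{equation} \label{RV}
\dist(\pi^2j,{\mathbb Z})\ge c\,j^{-5}\quad\text{for all integers } j\ge1.
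\end{equation}
From now on, $c$ and $C$ denote positive constants that may change from line to line.

\begin{lemma} \label{sum}
Fix $C_0>0$. For $k\ge1$, let $p(k)$ be the least positive integer $p$ such that
$$
\dist\big(\pi^2(2k+1)p,{\mathbb Z}\big)\le \frac{C_0\,p}{k}.
$$
Then $\sum_k 1/(k\,p(k))<\infty$.
\end{lemma}

\proof Let $k\ne k'$ lie in $[M,2M)$, with $p(k)=p(k')=p$. Then
$$
\dist\big(2\pi^2p(k-k'),{\mathbb Z}\big)\le \frac{2C_0\,p}{M},
$$
and (\ref{RV}) gives $|k-k'|\ge cM^{1/5}p^{-6/5}$. So at most $CM^{4/5}p^{6/5}$ integers in $[M,2M)$ have $p(k)=p$. Treating the terms with $p(k)>M^{1/10}$ separately, we get
$$
\sum_{M\le k<2M}\frac1{k\,p(k)}\le M^{-1/10}+CM^{-1/5}\sum_{p\le M^{1/10}}p^{1/5}\le CM^{-2/25}.
$$
It remains to sum over $M=1,2,4,\ldots$
\proofend

\paragraph{Proof of Theorem \ref{almost}.}
Put $G(\xi)=\xi-\arctan\xi$, so that
$$
f(\xi)=\sqrt{1+\xi^2}\,\sin G(\xi).
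$$
Let $\xi_k$ be the solution of $G(\xi)=k\pi$; it is the $k$th positive root of $\tan\xi=\xi$. Set
\begin{equation} \label{tau}
\tau_k=2k+1-\frac{2\xi_k}{\pi}=\frac2\pi\arctan\frac1{\xi_k}=\frac{4}{\pi^2(2k+1)}+O(k^{-3}).
\end{equation}
One has $c/k\le\tau_k\le C/k$. Each $\tau_k$ is irrational: if $\xi_k/\pi$ were rational, then $\tan\xi_k$ would be algebraic and $\xi_k$ transcendental.

Suppose that $n$ is large and $(S_n)$ fails, and take $N$ from Proposition \ref{necess}. Then $G(N\theta)$ lies within $C\theta^2/(N\theta)$ of a multiple $k\pi$. Both $G$ and $G'$ exceed $1/2$ on $[\pi/2,\infty)$. Hence $k\ge1$ and $|N\theta-\xi_k|\le C/(kn^2)$. Write $2k+1-2N/n=p/q$ in lowest terms, with $q>0$. Then
\begin{equation} \label{approx}
q\mid n,\qquad \left|\frac pq-\tau_k\right|\le\frac{C}{kn^2}.
\end{equation}

Since $n$ is large, $p\ge1$ and $ckp\le q\le Ckp$. In particular $n\ge ck$, so the error in (\ref{approx}) is $O(k^{-3})$. Combining this with (\ref{tau}), we find
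$$
|\pi^2(2k+1)p-4q|\le\frac{Cq}{k^2}\le\frac{C_0\,p}{k}
$$
with an absolute constant $C_0$. Therefore $p\ge p(k)$, and
\begin{equation} \label{denom}
q\ge c\,k\,p(k).
\end{equation}

Now let $X$ be large, and consider the exceptional $n\in(X,2X]$ that lead to a given $k$. Their fractions $p/q$ lie in an interval of length $C/X^2$, and distinct fractions are at least $1/(4X^2)$ apart. So at most $C$ fractions occur. Each of them comes from at most $2X/q$ values of $n$, because $q$ divides $n$.

Let $q_k(X)$ be the least denominator that occurs, or $\infty$ if there is none. Then
$$
\frac1X\,\#\{n\in(X,2X]:\ (S_n)\text{ fails}\}\le C\sum_{k\ge1}\frac1{q_k(X)} .
$$
For fixed $k$, one has $q_k(X)\to\infty$ as $X\to\infty$, by (\ref{approx}) and the irrationality of $\tau_k$. By (\ref{denom}) and Lemma \ref{sum}, the series is dominated by a convergent series that does not depend on $X$. Hence its sum tends to zero. Adding over dyadic intervals, we conclude that the exceptional set has density zero.
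\proofend

Theorem \ref{almost} does not decide any particular small case, and $(S_7)$ remains open. Nor do we know whether the exceptional set is infinite.

\begin{conjecture} \label{inf}
The statement $(S_n)$ fails for infinitely many $n$.
\end{conjecture}

Put $\omega=\xi_1/\pi$. By Proposition \ref{window} and the expansion used in (\ref{Eform}), it would suffice to have
$$
0.229\le n(N-n\omega)\le0.232
$$
for infinitely many pairs of positive integers. This holds for Lebesgue almost every $\omega$, but we cannot prove it for the number $\xi_1/\pi$.

\end{document}
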